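\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\phase}{\operatorname{phase}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
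\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{Phase Retrieval by Randomly Initialized Alternating Minimization:
A Short Proof with Linearly Many Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector in $\C^n$ is to be recovered from the moduli of its inner products with $m$ independent complex Gaussian vectors. Zhang \cite{Zhang} showed that alternating minimization, started at random, recovers it with probability tending to one if $m/\log^3m\geq Mn^{3/2}\log^{1/2}n$. We give a short proof of this theorem. It needs only $m\geq Mn$, and therefore also proves the conjecture of Waldspurger \cite{Waldspurger}. The proof does not track the distribution of the iterates. A deterministic argument shows that almost every trajectory converges to a stable fixed point, and one concentration estimate implies that every stable fixed point is a solution.
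\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\bz\in\C^n$ be an unknown signal and let $\ba_1,\dots,\ba_m\in\C^n$ be known sensing vectors. Phase retrieval asks for $\bz$, up to a global phase, given
\[
y_i=|\ba_i^*\bz|,\qquad i=1,\dots,m.
\]
Throughout, the $\ba_i$ are independent with distribution $CN(0,\bI)$, so the real and imaginary parts of their entries are independent $N(0,1/2)$ variables. The survey \cite{Shechtman} describes the role of the problem in imaging.

Recovery guarantees are known for convex relaxation \cite{PhaseLift} and for gradient descent from a spectral initialization \cite{WF}. For real measurements, random initialization has been analyzed for gradient descent \cite{CCFM} and for approximate message passing \cite{CSX}. Other works show that a loss function has no spurious local minimizer. This was done for the quartic loss in \cite{SQW}, and for perturbed amplitude losses with $m=O(n)$ in \cite{CHLW}. McRae \cite{McRae} treats the nonsmooth amplitude loss itself after overparametrization, and leaves open whether the overparametrization is needed.

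Alternating minimization \cite{GS,Fienup} is older than these methods and has no tuning parameter. Versions that split the measurements into batches are analyzed in \cite{NJS,ZhangBatch}. For the original algorithm, Waldspurger \cite{Waldspurger} proved recovery from a good initialization when $m\geq Mn$, and from a random one when $m\geq Mn^2$. She conjectured that $m\geq Mn$ suffices in the second case as well. Zhang \cite{Zhang} lowered the requirement for random initialization to
\begin{equation}\label{eq:zhang}
m/\log^3m\geq Mn^{3/2}\log^{1/2}n.
\end{equation}
His proof, the only earlier one we know, conditions on the past iterates, approximates each new direction by a Gaussian vector, and controls the errors over $O(\log n)$ steps. It also uses a numerical verification of the limiting dynamics and the local convergence theorem of \cite{Waldspurger}.

The reason given in \cite{Zhang} for following the iterates is that experiments in \cite{Waldspurger} point to spurious attracting fixed points when $m=O(n)$. Our starting point is that such points disappear once $m/n$ exceeds an absolute constant. A spurious fixed point must then be nearly orthogonal to the signal, and there the derivative of the iteration has an eigenvalue larger than one. Seeing this requires only a \emph{lower} bound on a sum of nonnegative terms, so the singularity of the phase at zero does no harm.

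This leads to a proof of Zhang's theorem that uses none of the ingredients listed above and works for all $m\geq Mn$. The sensing vectors enter through one event, which involves neither the signal nor the iterates. The plan of classifying fixed points and then avoiding the unstable ones is standard, and testing the curvature along the signal is taken from \cite{SQW}. Our avoidance argument follows \cite{LSJR,LPPSJR}, with the stable manifold theorem replaced by the classical comparison of two trajectories \cite{Shub,Jin}. Convergence through the {\L}ojasiewicz inequality follows \cite{AMA}, and was applied to this algorithm in \cite{NR,Noll}. Estimates like Lemma~\ref{lem:gauss} are known in projection pursuit \cite{BKN,MMG}. The parts we believe to be new are the classification in Lemma~\ref{lem:fixed} and the treatment of the discontinuities of the iteration in Lemmas~\ref{lem:null} and~\ref{lem:converge}.

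Section~\ref{sec:result} states the algorithm and the theorem. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:discussion} discusses its scope.

\subsection{Notations}
We write $\ii=\sqrt{-1}$ and $\phase(w)=w/|w|$ for $w\neq0$. The value assigned to $\phase(0)$ will not matter. As in \cite{Zhang}, $\bw\odot\by$ is the vector with entries $\phase(w_i)y_i$. The Euclidean and operator norms are written $\|\cdot\|$, the Frobenius norm $\|\cdot\|_F$, and the orthogonal projection onto a subspace $L$ is $P_L$. We put $\langle\bv,\bw\rangle=\re(\bv^*\bw)$. An \emph{orthonormal pair} consists of unit vectors $\be,\bff$ with $\be^*\bff=0$. A \emph{cone} is a set invariant under multiplication by positive numbers.

\subsection{Algorithm and Main Result}\label{sec:result}
Let $\bA\in\C^{m\times n}$ have rows $\ba_i^*$, and let $L$ be its range. Given $\bx^{(1)}\in\C^n$, the algorithm sets $\bw^{(1)}=\bA\bx^{(1)}$. It then repeatedly restores the measured moduli and projects back onto $L$:
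\[
\bw^{(k+1)}=T(\bw^{(k)}),\qquad T(\bw)=P_L(\bw\odot\by).
\]
The $k$-th estimate is the solution $\bx^{(k)}$ of $\bA\bx^{(k)}=\bw^{(k)}$.

\begin{thm}\label{thm:main}
There are absolute constants $M,c>0$ with the following property. Let $n\geq2$, $m\geq Mn$ and $\bz\in\C^n$. Let $\ba_1,\dots,\ba_m$ be i.i.d.\ $CN(0,\bI)$, and let $\bx^{(1)}$ be independent of them and uniform on the unit sphere of $\C^n$. Then
\[
\Pr\Big(\lim_{k\to\infty}\inf_{\psi\in\R}\|e^{\ii\psi}\bx^{(k)}-\bz\|=0\Big)\geq1-e^{-cm}.
\]
\end{thm}

Condition \eqref{eq:zhang} implies $m\geq Mn$ for $m,n\geq3$, so Theorem~\ref{thm:main} contains the main theorem of \cite{Zhang}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Section~\ref{sec:form} rewrites the algorithm as a gradient map on $L$. Section~\ref{sec:mainproof} deduces the theorem from five lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:aux} states the three textbook results that we quote.

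\subsection{An Equivalent Form of Theorem~\ref{thm:main}}\label{sec:form}
The case $\bz=0$ is trivial. Otherwise, almost surely, $\bA$ has rank $n$ and $\bg=\bA\bz$ has no zero entry. Rescaling $\bz$ rescales all iterates after the first, so we may assume $\|\bg\|=\|\by\|=1$. We call the vectors $e^{\ii\psi}\bg$ \emph{solutions}, and the sequence $(\bw^{(k)})_{k\geq1}$ the \emph{trajectory} of $\bw^{(1)}$.

We regard $L$ as a real Euclidean space of dimension $2n$ with inner product $\langle\cdot,\cdot\rangle$. Derivatives, volumes and null sets refer to this space, and ``almost every trajectory'' refers to the initial point. Since $T(t\bw)=T(\bw)$ for $t>0$, the initial points from which the algorithm fails form a cone. If this cone is null, then $\bA\bx^{(1)}$ almost surely misses it. Our goal is therefore the following statement about $\bA$ alone:
\begin{quote}
With probability at least $1-e^{-cm}$, almost every trajectory converges to a solution.
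\end{quote}

Let $\Omega=\{\bw\in L: w_i\neq0\text{ for all }i\}$. Since $\bg\in\Omega$, the set $L\setminus\Omega$ is a finite union of proper subspaces, and hence a null cone. Define
\[
F(\bw)=\sum_iy_i|w_i|,\qquad
E(\bw)=\frac12\sum_i(|w_i|-y_i)^2=\frac12\|\bw\|^2-F(\bw)+\frac12 .
\]
Then $F$ is a norm on $L$, and $F$ and $E$ are real analytic on $\Omega$. For $\bw\in\Omega$, $\bv\in L$ and $u_i=\phase(w_i)$,
\[
|w_i+tv_i|=|w_i|+t\re(\bar u_iv_i)+\frac{t^2}{2|w_i|}\big(\im(\bar u_iv_i)\big)^2+O(t^3).
\]
Hence $T=\nabla F$ on $\Omega$, and its derivative $H=DT$ is symmetric and positive semidefinite, with
\begin{equation}\label{eq:hessian}
\langle\bv,H(\bw)\bv\rangle=\sum_i\frac{y_i}{|w_i|}\big(\im(\bar u_iv_i)\big)^2 .
\end{equation}
Averaging \eqref{eq:hessian} over the two unit vectors $\bv=\bg$ and $\bv=\ii\bg$ gives the key inequality
\begin{equation}\label{eq:key}
\lambda_{\max}(H(\bw))\geq\frac12\sum_i\frac{y_i^3}{|w_i|}.
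\end{equation}
Next, $\bw^+=T(\bw)$ satisfies
\begin{equation}\label{eq:basic}
\|\bw^+\|\leq1,\qquad F(\bw)=\langle\bw^+,\bw\rangle,\qquad
F(\bw^+)\geq\langle\bw\odot\by,\bw^+\rangle=\|\bw^+\|^2 .
\end{equation}
We recover the familiar fact \cite{Fienup} that the algorithm is a gradient descent on $E$:
\begin{equation}\label{eq:descent}
\bw-\bw^+=\nabla E(\bw),\qquad E(\bw)-E(\bw^+)\geq\tfrac12\|\bw-\bw^+\|^2 .
\end{equation}

By a \emph{fixed point} we always mean a point $\bp\in\Omega$ with $T(\bp)=\bp$. We call it \emph{stable} if $\lambda_{\max}(H(\bp))\leq1$, and \emph{unstable} otherwise.

\subsection{Main Proof}\label{sec:mainproof}
Let $\gamma$ be the distribution of two independent $CN(0,1)$ variables. For $\bB\in\C^{m\times2}$, let $W(\bB)$ be the quadratic Wasserstein distance between $\gamma$ and the distribution of a uniformly chosen row of $\sqrt m\,\bB$. This is the least $L^2$ distance between two random vectors with these distributions. Matching rows with the same index shows that
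\begin{equation}\label{eq:lipschitz}
|W(\bB)-W(\bB')|\leq\|\bB-\bB'\|_F .
\end{equation}
We say that $L$ is \emph{$\epsilon$-Gaussian} if $W([\be,\bff])\leq\epsilon$ for every orthonormal pair $\be,\bff\in L$.

\begin{lemma}\label{lem:gauss}
For each $\epsilon\in(0,1]$ there are $M,c>0$ such that, if $n\geq2$ and $m\geq Mn$, then $L$ is $\epsilon$-Gaussian with probability at least $1-e^{-cm}$.
\end{lemma}

The other four lemmas are deterministic. They hold for any complex subspace $L\subset\C^m$ of dimension $n\geq2$ and any unit vector $\bg\in L$ without zero entries, with $y_i=|g_i|$. We say that $L$ is \emph{rigid} if, for all $\bv,\bw\in L$ with $\bw\neq0$,
\[
\bar w_iv_i\in\R\text{ for all }i\quad\Longrightarrow\quad\bv\in\R\bw .
\]

\begin{lemma}\label{lem:fixed}
There is an absolute constant $\epsilon_0\in(0,1]$ such that, if $L$ is $\epsilon_0$-Gaussian, then $L$ is rigid and every stable fixed point is a solution.
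\end{lemma}

The map $T$ collapses each ray to a point. To compare volumes we use its rescaled version
\[
\Phi(\bw)=F(\bw)\,T(\bw)=\nabla\big(\tfrac12F^2\big)(\bw),\qquad\bw\in\Omega .
\]

\begin{lemma}\label{lem:null}
If $L$ is rigid, then $D\Phi\succeq\kappa\bI$ on $\Omega$ for some $\kappa=\kappa(L,\by)>0$, and $\Phi$ is injective. Moreover, for each null cone $N$, almost every trajectory stays in $\Omega\setminus N$.
\end{lemma}

\begin{lemma}\label{lem:converge}
If $L$ is rigid, then almost every trajectory converges to a fixed point.
\end{lemma}

\begin{lemma}\label{lem:avoid}
If $L$ is rigid, then the points whose trajectories converge to an unstable fixed point form a null set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:gauss} with $\epsilon=\epsilon_0$. With probability at least $1-e^{-cm}$, both conclusions of Lemma~\ref{lem:fixed} hold. By Lemmas~\ref{lem:converge} and~\ref{lem:avoid}, almost every trajectory then converges to a stable fixed point, which is a solution.
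\end{proof}

\subsection{Proof of the Main Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Put $\delta=\epsilon/9$, $\bG=\bA/\sqrt m$ and $\mathcal U=\{\bU\in\C^{n\times2}:\bU^*\bU=\bI\}$. For fixed $\bU\in\mathcal U$, the rows of $\bA\bU$ are i.i.d.\ with distribution $\gamma$. By Lemma~\ref{lem:lln}, the median of $W(\bG\bU)$ is at most $\delta$ once $m$ exceeds a number depending only on $\delta$. By \eqref{eq:lipschitz} and Lemma~\ref{lem:concentration} with $\sigma^2=1/(2m)$,
\[
\Pr\big(W(\bG\bU)>2\delta\big)\leq e^{-m\delta^2}.
\]
The set $\mathcal U$ lies in a ball of radius $\sqrt2$ in $\R^{4n}$. By the usual volume bound, it contains a $\delta$-net $\mathcal U_0$ for $\|\cdot\|_F$ with at most $(4/\delta)^{4n}$ elements. If $M$ is large, then with probability at least $1-e^{-m\delta^2/2}$ we have $W(\bG\bU_0)\leq2\delta$ for all $\bU_0\in\mathcal U_0$. Assume this event.

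The first columns $\bx$ of the matrices in $\mathcal U_0$ form a $\delta$-net of the unit sphere. They satisfy $|\|\bG\bx\|-1|\leq2\delta$, by the triangle inequality in $L^2$. Thus $\|\bG\|\leq1+2\delta+\delta\|\bG\|$, so $\|\bG\|\leq2$, and all singular values of $\bG$ are within $4\delta$ of $1$. The isometry $\bQ=\bG(\bG^*\bG)^{-1/2}$ of $\C^n$ onto $L$ therefore satisfies $\|\bQ-\bG\|\leq4\delta$. Each orthonormal pair in $L$ equals $\bQ\bU$ for some $\bU\in\mathcal U$. If $\bU_0\in\mathcal U_0$ is nearest to $\bU$, then
\[
W(\bQ\bU)\leq W(\bG\bU_0)+\|\bQ(\bU-\bU_0)\|_F+\|(\bQ-\bG)\bU_0\|_F
\leq2\delta+\delta+4\sqrt2\,\delta\leq\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Suppose that $\bv,\bw$ violate rigidity. Then $\bw^*\bv$ is real, so Gram--Schmidt yields an orthonormal pair with every $\bar e_if_i$ real. The set $\{(X,Y)\in\C^2:\bar XY\in\R\}$ is closed and $\gamma$-null, so a sample from $\gamma$ has positive mean squared distance from it. This bounds $W([\be,\bff])$ below by a positive absolute constant. Hence $L$ is rigid if $\epsilon_0$ is small.

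Now let $\bp$ be a stable fixed point that is not a solution. Then $\bp\notin\C\bg$, because $T(\alpha\bg)=\phase(\alpha)\bg$ for $\alpha\neq0$. Multiplying $\bg$ by a phase, which does not change $\by$, we can write
\[
\bp=r\be,\qquad\bg=\rho\be+s\bff,\qquad r,s>0,\quad\rho\geq0,\quad\rho^2+s^2=1,
\]
with an orthonormal pair $\be,\bff\in L$. Let $(X,Y)=\sqrt m\,(e_i,f_i)$ for a uniformly random index $i$, and let $R=\re(\bar XY)$. The inner product of $T(\bp)=r\be$ with $\be$ gives $r=\Expect|\rho X+sY||X|$. So stability and \eqref{eq:key} imply
\begin{equation}\label{eq:second}
\Expect\frac{|\rho X+sY|^3}{|X|}\leq2\Expect|\rho X+sY||X| .
\end{equation}
The inner product with $\bff$ gives $\Expect\big[|\rho X+sY|R/|X|\big]=0$. Subtracting $\rho\Expect R=0$ and dividing by $s$, we get
\begin{equation}\label{eq:first}
\Expect\Psi=0,\qquad\text{where}\quad
\Psi=\frac{2\rho R+s|Y|^2}{|\rho X+sY|+\rho|X|}\cdot\frac{R}{|X|}.
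\end{equation}
Indeed, the first factor of $\Psi$ equals $(|\rho X+sY|-\rho|X|)/s$. This also shows that $|\Psi|\leq|Y|^2$. Note that $\Psi$ is continuous in $(\rho,s,X,Y)$ wherever $XY\neq0$, including at the endpoints $(\rho,s)=(1,0)$ and $(0,1)$.

Suppose that no $\epsilon_0$ works. Then for every $j$ there is such a fixed point in some $2^{-j}$-Gaussian subspace, of any dimensions, with data $(\rho_j,s_j,X_j,Y_j)$. Couple each $(X_j,Y_j)$ with a single pair $(X,Y)\sim\gamma$ so that their $L^2$ distance is at most $2^{-j}$. These distances are summable, so $(X_j,Y_j)\to(X,Y)$ almost surely, and the sequence is dominated by a square integrable variable. Along a subsequence, $(\rho_j,s_j)\to(\rho,s)$, where now $s=0$ is allowed. Apply Fatou's lemma to the left side of \eqref{eq:second}, and dominated convergence to its right side and to \eqref{eq:first}. Both relations then hold for this $(\rho,s)$ and the Gaussian pair $(X,Y)$.

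The distribution $\gamma$ is invariant under $Y\mapsto-Y$. Averaging $\Psi$ over the two signs turns \eqref{eq:first} into
\[
\Expect\frac{2\rho R^2}{|X|\,\big(|\rho X+sY|+|\rho X-sY|\big)}=0 .
\]
Hence $\rho=0$ and $s=1$. Since $X,Y$ are independent and $\Expect|X|^q=\Gamma(1+q/2)$ for $q>-2$, inequality \eqref{eq:second} now reads
\[
\frac{3\pi}4=\Expect|Y|^3\,\Expect|X|^{-1}\leq2\Expect|Y|\,\Expect|X|=\frac\pi2,
\]
which is false.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
By \eqref{eq:hessian} and the bound $F(\bw)\geq y_i|w_i|$,
\begin{align*}
\langle\bv,D\Phi(\bw)\bv\rangle
&=\langle T(\bw),\bv\rangle^2+F(\bw)\langle\bv,H(\bw)\bv\rangle\\
&\geq\Big(\sum_iy_i\re(\bar u_iv_i)\Big)^2+\sum_iy_i^2\big(\im(\bar u_iv_i)\big)^2 .
\end{align*}
The last expression is continuous on the compact set of triples $(\bw,\bu,\bv)$ in which $\bw,\bv\in L$ are unit vectors, $|u_i|=1$ and $w_i=|w_i|u_i$. It is also positive there: if the second sum vanishes, rigidity gives $\bv=\pm\bw$, and the first term is $F(\bw)^2>0$. Let $\kappa$ be its minimum. Since the phases of $\bw$ do not depend on its length, $D\Phi\succeq\kappa\bI$ on all of $\Omega$.

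The segment between $\bw,\bw'\in\Omega$ has only finitely many points outside $\Omega$. At those points the slope of the convex function $\frac12F^2$ can only jump upward. Integrating along the segment gives
\[
\langle\Phi(\bw)-\Phi(\bw'),\bw-\bw'\rangle\geq\kappa\|\bw-\bw'\|^2 .
\]
So $\Phi$ is injective with a Lipschitz inverse, and preimages of null sets under $\Phi$ are null. If $N$ is a null cone, then $\{\bw\in\Omega:T(\bw)\in N\}=\Phi^{-1}(N)$ is again a null cone. Apply this repeatedly, starting from $N\cup(L\setminus\Omega)$, and take the countable union. Every trajectory that starts outside this union stays in $\Omega\setminus N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converge}]
We first find an accumulation point in $\Omega$, using the fact that $\Phi$ expands volume near $L\setminus\Omega$. Let $S$ be the Borel set of points whose whole trajectory lies in $\{\bw\in\Omega:\det D\Phi(\bw)\geq2\}$. It is a cone, because $T$ and $D\Phi$ are constant on rays. Since $T(S)\subset S$, also $\Phi(S)\subset S$. By \eqref{eq:basic}, $\|\Phi(\bw)\|\leq\|\bw\|$. Hence $\Phi$ maps $S_1=\{\bw\in S:\|\bw\|\leq1\}$ injectively into itself, and
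\[
\vol(S_1)\geq\vol(\Phi(S_1))=\int_{S_1}\det D\Phi\geq2\vol(S_1).
\]
So $S$ is null, and by Lemma~\ref{lem:null} almost every trajectory stays in $\Omega\setminus S$.

Fix such a trajectory. For infinitely many $k$,
\[
2>\det D\Phi(\bw^{(k)})\geq\frac{\kappa^{2n-1}}2\,F(\bw^{(k)})\sum_i\frac{y_i^3}{|w_i^{(k)}|},
\]
where we used $D\Phi\succeq\kappa\bI$, $D\Phi\succeq FH$ and \eqref{eq:key}. Let $b=\min_iy_i>0$, so that $F(\bw)\geq b\|\bw\|$. By \eqref{eq:basic}, $b\leq\|\bw^{(k)}\|\leq1$ and $F(\bw^{(k)})\geq b^2$ for $k\geq2$. Thus infinitely many iterates lie in a compact subset of $\Omega$, and the trajectory has an accumulation point $\bp\in\Omega$.

It remains to show convergence to $\bp$. Put $\Delta_k=E(\bw^{(k)})-E(\bp)$ and $\ell_k=\|\bw^{(k+1)}-\bw^{(k)}\|$. By \eqref{eq:descent}, $\ell_k=\|\nabla E(\bw^{(k)})\|$ and $\Delta_k-\Delta_{k+1}\geq\ell_k^2/2$, so $\Delta_k$ decreases to $0$. Take the ball $V\subset\Omega$ and the constants $\theta,C$ that Lemma~\ref{lem:loj} provides for $E$ at $\bp$. If $\bw^{(k)}\in V$ and $\Delta_k>0$, concavity gives
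\[
\Delta_k^\theta-\Delta_{k+1}^\theta
\geq\theta\,\frac{\Delta_k-\Delta_{k+1}}{\Delta_k^{1-\theta}}
\geq\frac{\theta}{2C}\,\ell_k .
\]
If $\Delta_k=0$, then $\ell_k=0$. So the steps that start in $V$ at times $k\geq k_0$ have total length at most $2C\Delta_{k_0}^\theta/\theta$. Choose $k_0$ so that this number plus $\|\bw^{(k_0)}-\bp\|$ is less than the radius of $V$. From time $k_0$ on, the trajectory stays in $V$ and has finite length. It therefore converges to $\bp$, and $T(\bp)=\bp$ by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Let $\bp$ be an unstable fixed point. Let $\lambda>1$ be the top eigenvalue of $H(\bp)$, and let $\Pi$ be the orthogonal projection onto its eigenspace. Choose $\eta>0$ so that $\lambda-4\eta\geq1$ and all other eigenvalues lie in $[0,\lambda-4\eta]$. Let $V_{\bp}\subset\Omega$ be an open ball around $\bp$ on which $\|H(\bw)-H(\bp)\|\leq\eta$.

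For $\bw,\bw'\in V_{\bp}$, the differences $\bd=\bw-\bw'$ and $\bd^+=T(\bw)-T(\bw')$ satisfy $\|\bd^+-H(\bp)\bd\|\leq\eta\|\bd\|$. If $\|\Pi\bd\|\geq\|\bd-\Pi\bd\|$, then $\|\bd\|\leq2\|\Pi\bd\|$, and so
\[
\|\Pi\bd^+\|\geq(\lambda-2\eta)\|\Pi\bd\|\geq\|\bd^+-\Pi\bd^+\| .
\]
This can be iterated, and $\lambda-2\eta>1$. Hence two trajectories whose initial points differ by a top eigenvector cannot both stay in $V_{\bp}$. Let $S_{\bp}$ be the Borel set of points whose whole trajectory lies in $V_{\bp}$. It meets each line parallel to a fixed top eigenvector at most once, so it is null by Fubini's theorem. If $\bw\in S_{\bp}$, then $t\bw\in S_{\bp}$ for all $t$ near $1$. The cone generated by $S_{\bp}$ is therefore the union of the sets $qS_{\bp}$ over rational $q>0$, and is null as well.

By Lindel\"of's lemma, countably many of the balls $V_{\bp}$ cover all unstable fixed points. Let $N$ be the union of the corresponding cones. A trajectory that converges to an unstable fixed point eventually stays in one of these balls, so it meets $N$. Lemma~\ref{lem:null} completes the proof.
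\end{proof}

\subsection{Auxiliary Lemmas}\label{sec:aux}
The first result holds because empirical distributions converge weakly and in their second moments, which is equivalent to Wasserstein convergence \cite[Theorem 6.9]{Villani}.

\begin{lemma}[Law of large numbers]\label{lem:lln}
The quadratic Wasserstein distance between $\gamma$ and the empirical distribution of $m$ independent samples from $\gamma$ tends to $0$ almost surely as $m\to\infty$.
\end{lemma}

\begin{lemma}[Gaussian concentration \cite{Ledoux}]\label{lem:concentration}
Let $\xi\sim N(0,\sigma^2\bI)$ in $\R^d$, let $h:\R^d\to\R$ be $1$-Lipschitz, and let $\mu$ be a median of $h(\xi)$. Then $\Pr(h(\xi)>\mu+t)\leq e^{-t^2/(2\sigma^2)}$ for all $t>0$.
\end{lemma}

\begin{lemma}[{\L}ojasiewicz inequality \cite{Loj,AMA}]\label{lem:loj}
Let $h$ be real analytic near $\bp\in\R^d$. There are an open ball $V$ centered at $\bp$ and constants $\theta\in(0,1)$ and $C>0$ such that $|h(\bw)-h(\bp)|^{1-\theta}\leq C\|\nabla h(\bw)\|$ for all $\bw\in V$.
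\end{lemma}

\section{Discussions}\label{sec:discussion}
Randomly initialized alternating minimization succeeds with $m\geq Mn$ complex Gaussian measurements, which is the optimal order. On the same event, the amplitude loss $E$ has no spurious local minimizer. Indeed, a local minimizer in $\Omega$ is a stable fixed point. A point with $w_i=0$ is not a local minimizer, since
\[
E(\bw+t\bg)+E(\bw-t\bg)-2E(\bw)\leq t^2-2ty_i^2<0
\]
for small $t>0$. So for noiseless complex Gaussian measurements, the overparametrization in \cite{McRae} is not needed for this conclusion.

The proof has three limitations. It relies on complex measurements, because over the reals $F$ is piecewise linear and $H=0$. It obtains $M$ by compactness, so it says nothing about the moderate ratios $m/n$ used in experiments. Finally, it does not bound the number of iterations. The theorem of \cite{Zhang} states no such bound either, but its proof reaches a neighborhood of the signal in $O(\log n)$ steps under \eqref{eq:zhang}. We leave open whether $O(\log n)$ steps suffice when $m=O(n)$.

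\end{document}
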